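\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\newcommand{\E}{\mathcal{E}}
\numberwithin{equation}{section}

\title{Closing of the Classical Extremality Gap\\ in non-BPS D-brane Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The worldline potential of the non-BPS D2-D2-D2-$\overline{\rm D6}$ black hole has been
argued to have a positive minimum, so that extremality fails already classically. The
evidence concerns one brane per stack, and the same was expected at higher charges. We show
that the answer depends on the charges. At unit charges we prove that the infimum of the
potential is positive for generic couplings and all Fayet-Iliopoulos parameters. For charges
$(N,N,N,N)$ with any $N\geq2$ it is exactly zero, for all values of these parameters. It is
also zero for every sufficiently large multiple of any charge vector. For comparable charges
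of size $M$ it is always $O(M)$ and typically $O(1/M)$, whereas the natural scale of the
potential is $M^3$. The low energy configurations are explicit. In them the branes spread out
in the internal directions so that no three stacks meet pairwise.
\end{abstract}

\section{Introduction}

An extremal black hole has a large entropy at zero temperature. Without supersymmetry nothing
protects the corresponding degeneracy, and gravitational computations indicate that it is
lifted \cite{Page,IT}. One may then ask whether a microscopic model of such a black hole
reaches the extremal energy at all.

A concrete setting is the four charge D-brane system on $T^6$ \cite{CGMS}, with the D6-branes
reversed so that supersymmetry is broken. Mondal \cite{Mondal} proposed a worldline theory
for it, whose potential $V\geq0$ measures the energy above extremality. For stacks of
$N_1,\dots,N_4$ branes, we call
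\begin{equation}
\E(N_1,N_2,N_3,N_4)=\inf V
\end{equation}
the classical extremality gap. Kumar and Mondal \cite{KM} observed that the equations $V=0$
are overdetermined, and found a positive minimum numerically at unit charges. They attributed
this energy to the pattern of supersymmetry breaking, expected the argument to extend to
higher charges, and suggested that it destabilizes the near horizon $AdS_2$. Chowdhury and
Maji \cite{CM} confirmed the absence of zeros at unit charges by a Gr\"obner basis
computation. Chowdhury \cite{C} then wrote down the potential for arbitrary charges. He
certified a local minimum of positive energy at $(1,1,1,2)$, and bounded the energy from
below on a special class of configurations at $(1,1,1,N)$, leaving large fields aside. To our
knowledge $\E$ has not been determined for any non-Abelian charge.

Since the field space is not compact, absence of zeros does not imply $\E>0$. In this paper we
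study $\E$ itself, for the potential of \cite{KM,C}. It depends on six complex couplings
$c_{kl}$ and on Fayet-Iliopoulos (FI) parameters $c^k$, whose size we measure by
\begin{equation}\label{mu}
\mu=\max_{k\neq l}\{|c_{kl}|,|\xi_{kl}|\},\qquad
\xi_{kl}=\frac{c^k-c^l}{N_1+N_2+N_3+N_4}.
\end{equation}
We prove the following.

\begin{enumerate}
\item {\bf Unit charges.} For all $(c_{kl})\in\mathbb C^6$ outside a real algebraic
hypersurface, and for all FI parameters, $\E(1,1,1,1)>0$.

\item {\bf Charges with a common divisor.} Suppose that $d\geq2$ divides every $N_k$ and that
\begin{equation}\label{dcond}
\max_kN_k\leq d\left\lfloor\frac{d+2}{4}\right\rfloor^2 .
\end{equation}
Then $\E=0$ for all couplings and all FI parameters. This covers $(N,N,N,N)$ for every
$N\geq2$, and all sufficiently large multiples of any charge vector.

\item {\bf Arbitrary large charges.} Fix an integer $\kappa\geq2$ and put $n=30\kappa+14$.
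Let $M\geq32n^2$ be an integer and $M\leq N_k\leq\kappa M$. There is a constant $C_\kappa$,
depending only on $\kappa$, such that for all couplings and all FI parameters:
\begin{enumerate}
\item $\E=0$ if $\gcd(N_k,N_l)\geq2n$ for all six pairs;
\item $\E\leq C_\kappa\,\mu^2M$ for every charge vector in this range;
\item for any $T\geq1$, $\E\leq C_\kappa T^2\mu^2/M$ for all but a fraction at most
$C_\kappa/T$ of the charge vectors in this range.
\end{enumerate}
\end{enumerate}
The first statement turns the counting argument of \cite{KM} into a proof, and also excludes
an approach to zero energy at infinity. The other two show that the positive energy does not
persist. In particular, for generic couplings,
\begin{equation}
\E(N,N,N,N)>0\quad\Longleftrightarrow\quad N=1 .
\end{equation}

Section \ref{sgen} describes the mechanism in words. Section \ref{smain} defines the model and
proves the three statements. Section \ref{sdisc} discusses their consequences and limits.

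\section{Closing of the gap: general argument}\label{sgen}

The argument of \cite{KM} rests on the loss of holomorphy. Each pair of stacks is
supersymmetric, but different triplets use different complex structures for the same string
fields. The resulting conjugations of string fields occur only in the terms coming from the
cubic superpotential, which couples three strings around a triangle of branes.

With one brane per stack these triangles cannot be avoided. The couplings $c_{kl}$ force a
condensate between every two branes. The condensates form the edges of a tetrahedron, and its
four faces impose conflicting conditions.

With several branes per stack there is another possibility. Each brane still needs a
condensate with some brane of every other stack, but not with all of them. For example, eight
branes can be joined as the vertices of a cube, with antipodal vertices in the same stack.
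Every brane then has one neighbour in each other stack, and there are no triangles. Suppose
that the branes can be placed so that neighbours intersect, while branes two steps apart are
separated by a distance of order $L$. A product of two condensates then sources only a string
of mass of order $L$, and is cancelled by giving that string an expectation value of order
$1/L$. The phases and conjugations in the source play no role. The remaining equations involve
only pairs of branes.

These configurations differ from the marginally bound continua of \cite{KM}. There all strings
between some two stacks vanish, at an energy cost fixed by $|c_{kl}|^2$. Here all six pairs of
stacks remain condensed.

To make this a proof we must cancel the off-diagonal F-terms and D-terms within each stack,
and find suitable positions when the ranks are unequal. We do both below.

\section{The four charge non-BPS black hole}\label{smain}

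\subsection{D-brane description}

Stacks $1,2,3$ are D2-branes on the three two-tori, and stack $4$ consists of
$\overline{\rm D6}$-branes. Stack $k$ carries three complex $N_k\times N_k$ matrices
$\Phi^k_m$, the positions or Wilson lines on torus $m$. The strings between stacks are
$N_k\times N_l$ matrices $Z^{kl}$. Each pair of stacks can be separated along one torus,
\begin{equation}
m(23)=m(14)=1,\qquad m(13)=m(24)=2,\qquad m(12)=m(34)=3 .
\end{equation}
Each torus occurs once among the three pairs containing a given stack, and once among the
three pairs within a given triplet.

The potential of \cite{C} is
\begin{equation}\label{V}
V=V_{gauge}+\frac12\sum_k\|D^k\|^2+2\sum_{k\neq l}\left(\|F^{kl}\|^2+\|G^{kl}\|^2\right),
\end{equation}
where $\|A\|^2={\rm Tr}\,A^\dagger A$. The non-compact positions enter only through
$V_{gauge}\geq0$, which vanishes when they do, so we set them to zero. With $m=m(kl)$ and
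torus indices taken modulo $3$,
\begin{align}
D^k&=\sum_{l\neq k}\left(Z^{kl}Z^{kl\dagger}-Z^{lk\dagger}Z^{lk}\right)
 +\sum_{m'}[\Phi^k_{m'},\Phi_{m'}^{k\dagger}]-c^k,\nonumber\\
F^{kl}&=Z^{kl}Z^{lk}+N_l\,c_{kl}+\sigma_{kl}[\Phi^k_{m+1},\Phi^k_{m+2}],\label{DFG}\\
G^{kl}&=\epsilon_{kl}\left(\Psi^k_mZ^{kl}-Z^{kl}\Psi^l_m\right)+Q^{kl}.\nonumber
\end{align}
Here $\epsilon_{kl}=-\epsilon_{lk}=1$ for $kl=12,23,31,14,24,34$, and
$\sigma_{kl}=-(-1)^{\delta_{k2}}\epsilon_{kl}$. The symbol $\Psi$ means $-i\Phi^\dagger$ if
the pair contains stack $4$, and $\Phi$ otherwise. Writing $Y^{kl}=(Z^{lk})^\dagger$, the
terms from the cubic superpotential are
\begin{equation}\label{Q}
\begin{aligned}
Q^{12}&=Z^{13}Z^{32}+Z^{14}Z^{42}, & Q^{21}&=Z^{23}Z^{31}+Z^{24}Z^{41},\\
Q^{13}&=Z^{12}Z^{23}-Y^{14}Y^{43}, & Q^{31}&=Z^{32}Z^{21}+Y^{34}Y^{41},\\
Q^{23}&=Z^{21}Z^{13}-iY^{24}Z^{43}, & Q^{32}&=Z^{31}Z^{12}-iZ^{34}Y^{42},\\
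Q^{14}&=-iY^{12}Z^{24}+Y^{13}Y^{34}, & Q^{41}&=-iZ^{42}Y^{21}-Y^{43}Y^{31},\\
Q^{24}&=-iY^{21}Z^{14}-iY^{23}Z^{34},\quad & Q^{42}&=-iZ^{41}Y^{12}-iZ^{43}Y^{32},\\
Q^{34}&=-Y^{31}Y^{14}-Y^{32}Y^{24}, & Q^{43}&=Y^{41}Y^{13}-Y^{42}Y^{23}.
\end{aligned}
\end{equation}
The couplings $c_{kl}$ are symmetric. The FI parameters obey $\sum_kN_kc^k=0$, so that
$c^k=\sum_{l\neq k}N_l\,\xi_{kl}$ by \eqref{mu}. At unit charges \eqref{V} is the potential of
\cite{KM}, with our $c_{kl}$ standing for their $c_{kl}+c'_{kl}$.

At the origin of field space $V\geq2\sum_{k\neq l}N_kN_l^2|c_{kl}|^2$. Likewise, $N$
coincident copies of an Abelian configuration, with fields multiplied by $\sqrt N$ and with
$c_{kl},\xi_{kl}$ held fixed, have $N^3$ times its energy. In this sense the natural scale of
$V$ is $\mu^2M^3$ for charges of size $M$.

\subsection{Positive gap at unit charges}\label{sab}

Let all $N_k=1$ and all $c_{kl}\neq0$. We show that $\E=0$ confines the couplings to a
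semialgebraic set of real dimension at most $11$, which does not depend on the FI parameters.
Statement 1 follows, since such a set lies in a real algebraic hypersurface of $\mathbb C^6$.
We also use the fact that a semialgebraic map cannot increase dimension. For both facts see
\cite[Section 2.8]{BCR}.

The adjoint fields now enter only through six independent combinations
$\phi_{kl}=\phi_{lk}$, with $G^{kl}=\phi_{kl}Z^{kl}+Q^{kl}$. As in \cite{KM}, we eliminate
them by forming
\begin{equation}\label{Edef}
E_{kl}=Z^{kl}G^{lk}-Z^{lk}G^{kl}=Z^{kl}Q^{lk}-Z^{lk}Q^{kl}.
\end{equation}
When $V$ is small no $Z$ vanishes, and we can write
$Z^{kl}=\gamma_{kl}e^{u_{kl}+i\theta_{kl}}$, with $\gamma$ symmetric and $u,\theta$ real and
antisymmetric. Then $\gamma_{kl}^2=Z^{kl}Z^{lk}$ and
$Y^{kl}=\bar\gamma_{kl}e^{-u_{kl}+i\theta_{kl}}$. Put
$(a_1,a_2,a_3)=(u_{23},u_{31},u_{12})$ and $b_k=u_{k4}$. In terms of
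$\theta_{jkl}=\theta_{jk}+\theta_{kl}+\theta_{lj}$, define
\[
\vartheta_1=\theta_{234},\quad\vartheta_2=\theta_{134}+\tfrac\pi2,\quad
\vartheta_3=\theta_{124},\quad\vartheta_4=\theta_{123},\qquad S_j(x)=\sinh(x+i\vartheta_j).
\]
The only relation among these four angles is
\begin{equation}\label{frus}
\vartheta_4-\vartheta_3+\vartheta_2-\vartheta_1=\tfrac\pi2 .
\end{equation}
Up to a constant phase, $E_{kl}/2\gamma_{kl}$ is the difference of the two sides of equation
$(kl)$ in the list
\begin{equation}\label{six}
\begin{aligned}
(12)&&\gamma_{13}\gamma_{23}\,S_4(a_1+a_2+a_3)&=-\gamma_{14}\gamma_{24}\,S_3(a_3-b_1+b_2),\\
(13)&&\gamma_{12}\gamma_{23}\,S_4(a_1+a_2+a_3)&=-i\bar\gamma_{14}\bar\gamma_{34}\,S_2(-a_2+b_1-b_3),\\
(23)&&\gamma_{12}\gamma_{13}\,S_4(a_1+a_2+a_3)&=i\bar\gamma_{24}\gamma_{34}\,S_1(a_1+b_2+b_3),\\
(14)&&\bar\gamma_{12}\gamma_{24}\,S_3(-a_3-b_1+b_2)&=-\bar\gamma_{13}\bar\gamma_{34}\,S_2(a_2-b_1-b_3),\\
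(24)&&\bar\gamma_{12}\gamma_{14}\,S_3(-a_3-b_1+b_2)&=\bar\gamma_{23}\gamma_{34}\,S_1(-a_1-b_2+b_3),\\
(34)&&\bar\gamma_{13}\bar\gamma_{14}\,S_2(a_2+b_1+b_3)&=i\bar\gamma_{23}\bar\gamma_{24}\,S_1(-a_1+b_2+b_3).
\end{aligned}
\end{equation}

We read these as conditions on $\gamma$ at fixed $(u,\vartheta)$. An equation whose sides are
nonzero fixes one combination of the phases $\alpha_{kl}=\arg\gamma_{kl}$. In the order above,
these combinations are
\begin{equation}\label{phases}
\begin{gathered}
\alpha_{13}+\alpha_{23}-\alpha_{14}-\alpha_{24},\qquad
\alpha_{12}+\alpha_{23}+\alpha_{14}+\alpha_{34},\\
\alpha_{12}+\alpha_{13}+\alpha_{24}-\alpha_{34},\qquad
-\alpha_{12}+\alpha_{24}+\alpha_{13}+\alpha_{34},\\
-\alpha_{12}+\alpha_{14}+\alpha_{23}-\alpha_{34},\qquad
-\alpha_{13}-\alpha_{14}+\alpha_{23}+\alpha_{24}.
\end{gathered}
\end{equation}
Their coefficient vectors are mutually orthogonal, hence independent. The modulus of such an
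equation reads $w_j|S_j|=w_{j'}|S_{j'}|$, where $w_j$ is the product of the three $|\gamma|$
on the triangle omitting stack $j$. The three ratios $w_j/w_4$ can be varied independently,
for instance by varying the $|\gamma_{k4}|$.

Now take a sequence with $V\to0$. After passing to a subsequence, $\gamma$ and
$e^{i\vartheta}$ converge, with $\gamma_{kl}^2\to-c_{kl}$. By \eqref{Edef}, equation $(kl)$
holds up to an error $o(e^{|u_{kl}|})$. Let $\Lambda=\max|u_{kl}|$. We may assume that
$\Lambda$ is bounded or tends to infinity. In the latter case we may also assume that each
$\Lambda-|u_{kl}|$ is bounded or tends to infinity, and we call the edge $kl$ \emph{large} if
it is bounded. Orient a large edge from $k$ to $l$ when $u_{kl}>0$. The D-terms give
\begin{equation}\label{flow}
\sum_{l\neq k}|\gamma_{kl}|^2\sinh2u_{kl}=O(1),
\end{equation}
so a large edge enters a vertex only if another leaves it. The large edges therefore contain
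a directed cycle. Either they include the three sides of a triangle, or they form exactly a
directed four-cycle. This leaves three cases.

\paragraph{Bounded fields.} A subsequence converges to an exact solution of \eqref{six}. Note
that $S_j(x)=0$ requires $x=0$ and $\vartheta_j\in\pi\mathbb Z$. By \eqref{frus}, some $S_j$
has no zeros. The three equations containing it fix all ratios of the $w$'s. Hence the number
$t$ of equations reading $0=0$ is at most $3$, and at fixed $(u,\vartheta)$ the allowed
$\gamma$ form a set of dimension at most $3+t$.

If $t\geq1$, two angles and two independent linear forms in $u$ are fixed. The nine variables
$(u,\vartheta)$ then range over at most five dimensions, and the solution set has dimension at
most $5+3+3=11$. If $t=0$, equations $(12),(13),(14)$ imply
\[
|S_3(a_3-b_1+b_2)\,S_2(a_2-b_1-b_3)|^2=|S_3(-a_3-b_1+b_2)\,S_2(-a_2+b_1-b_3)|^2 .
\]
This analytic relation is not an identity, as one sees by taking $a_3=b_2$ large, the other
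$u$'s zero and $\sin\vartheta_2\neq0$. So the dimension is at most $8+3=11$. In both cases
$c_{kl}=-\gamma_{kl}^2$ lies in a set of dimension at most $11$. All these sets are
semialgebraic in the variables $e^u,e^{i\vartheta},\gamma$.

\paragraph{A large triangle.} Let the triangle omit stack $j$. In this paragraph, multiples of
$\Lambda$ are understood up to $O(1)$. Every argument of $S_j$ in \eqref{six} is an odd
multiple of $\Lambda$. In the three equations containing $S_j$ the error is therefore
negligible, and the argument on the other side must also be an odd multiple of $\Lambda$.
Removing the contribution of the common edge, we find that the following are even multiples
of $\Lambda$:
\[
\begin{array}{llll}
j=1:& a_2+a_3,& -a_3-b_1,& a_2+b_1;\\
j=2:& a_1+a_3,& b_2-a_3,& b_2-a_1;\\
j=3:& a_1+a_2,& a_2-b_3,& b_3-a_1;\\
j=4:& b_2-b_1,& b_1-b_3,& b_2+b_3.
\end{array}
\]
Each row sums to twice one of its variables. So the three $u$'s at stack $j$ are integer
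multiples of $\Lambda$, all of the same parity. It follows that every argument in \eqref{six}
is an odd multiple of $\Lambda$, and the ratio of the two sides tends to $1$ in all six
equations.

As $x\to+\infty$ or $-\infty$, $\arg S_{j'}(x)$ tends to $\vartheta_{j'}$ or
$\pi-\vartheta_{j'}$. Up to finitely many choices, the six combinations \eqref{phases} are
thus fixed by three angles. The couplings lie in a set of dimension at most $3+6=9$.

\paragraph{A large four-cycle.} On the two remaining edges $e^{|u|}=o(e^\Lambda)$. For the
cycle $1\to2\to4\to3\to1$ or its reverse, the left side of equation $(13)$ is much larger than
$e^\Lambda$, while the right side and the error are $o(e^\Lambda)$. This is impossible.
Equation $(23)$ excludes $1\to3\to2\to4\to1$ and its reverse in the same way.

Consider $1\to2\to3\to4\to1$, in the gauge $Z^{12},Z^{23},Z^{34}>0$. Put $R=Z^{12}$, and write
$A\simeq B$ for $A/B\to1$. By \eqref{flow} the four large fields have modulus $\simeq R$. Their
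reverses are $O(1/R)$, and the other four fields obey $1/R\ll|Z|\ll R$. The conditions
$E_{12},E_{23},E_{13}=o(R)$ give, respectively,
\[
Z^{24}Z^{41}\simeq-Z^{23}Z^{31},\qquad Z^{31}Z^{12}\simeq iZ^{34}\bar Z^{24},\qquad
Z^{12}Z^{23}\simeq\bar Z^{41}\bar Z^{34}.
\]
Hence $Z^{41}\simeq R$ and $Z^{24}\simeq-i\bar Z^{24}$, so that
$Z^{24}/Z^{42}\simeq i|Z^{24}|^2/c_{24}$. Using $Z^{kl}Z^{lk}\to-c_{kl}$, the condition on
$E_{24}$ becomes
\[
Z^{24}(\bar c_{12}+c_{34})-Z^{42}(c_{14}+\bar c_{23})=o(|Z^{24}|+|Z^{42}|).
\]
Either one of the two brackets vanishes, or $Z^{24}/Z^{42}$ tends to their ratio. In both
events
\begin{equation}\label{cyc}
{\rm Re}\left[c_{24}(c_{14}\pm\bar c_{23})(c_{12}\pm\bar c_{34})\right]=0
\end{equation}
holds with the upper signs.

For the reversed cycle take $Z^{21},Z^{32},Z^{43}>0$ and $R=Z^{21}$. The same three conditions
give $Z^{14}\simeq-R$ and $Z^{42}\simeq Z^{13}\simeq i\bar Z^{42}$. The condition on $E_{24}$
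is now $Z^{24}(c_{14}-\bar c_{23})-Z^{42}(\bar c_{12}-c_{34})=o(|Z^{24}|+|Z^{42}|)$, which
gives \eqref{cyc} with the lower signs. This completes the proof of statement 1.

\medskip
The restriction to generic couplings cannot be dropped. Choose any nonzero values of the
$|c_{kl}|$, and put $c^k=0$ and $u=0$. Set
$\vartheta_j=(-1)^j\arcsin(\lambda/w_j)$. By continuity, some $\lambda\in(0,\min_jw_j)$
satisfies \eqref{frus}. The moduli of \eqref{six} then match, and the phases can be matched by
solving for the $\alpha_{kl}$. For these phases of the couplings $V$ has an exact zero.

\subsection{Widely separated configurations}\label{ssep}

We return to arbitrary charges and arbitrary parameters. Assign to each brane $i$ a point
$x(i)\in\mathbb R^3$. Call branes $i$ and $j$, in different stacks $k$ and $l$,
\emph{aligned} if $x_m(i)=x_m(j)$ for $m=m(kl)$. Choose real $N_k\times N_l$ matrices
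$B^{kl}=(B^{lk})^T$, and define the symmetric matrices
\begin{equation}
e^{kl}=N_l\,\mathbf 1-B^{kl}B^{lk}.
\end{equation}
Assume that
\begin{itemize}
\item[(A)] $B^{kl}_{ij}=0$ unless $i$ and $j$ are aligned;
\item[(B)] no three branes from three different stacks are pairwise aligned;
\item[(C)] if $i\neq i'$ belong to stack $k$ and $x(i)=x(i')$, then $e^{kl}_{ii'}=0$ for
all $l\neq k$.
\end{itemize}
We claim that
\begin{equation}\label{bound}
\E\leq\frac72\,\mu^2\sum_{k\neq l}\sum_{i=1}^{N_k}\left(e^{kl}_{ii}\right)^2 .
\end{equation}

To prove this, choose complex numbers with
\[
z_{kl}z_{lk}=-c_{kl},\qquad|z_{kl}|^2-|z_{lk}|^2=\xi_{kl}.
\]
They always exist, with $2|z_{kl}|^2=\xi_{kl}+(\xi_{kl}^2+4|c_{kl}|^2)^{1/2}$. Let $x^k_m$ be
the diagonal matrix of the $m$-th coordinates in stack $k$, and set
\begin{equation}\label{ansatz}
\Phi^k_m=L\,x^k_m+\frac{\delta^k_m}{L},\qquad Z^{kl}=z_{kl}B^{kl}+\frac{\eta^{kl}}{L},
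\end{equation}
with $\delta$ and $\eta$ independent of $L$.

By (A), the term of order $L$ in $G^{kl}$ vanishes. What remains is
\[
G^{kl}_{ij}=\omega_{kl}\big(x_m(i)-x_m(j)\big)\eta^{kl}_{ij}+(Q_0^{kl})_{ij}+O(1/L),
\]
where $\omega_{kl}$ is $\epsilon_{kl}$ or $-i\epsilon_{kl}$, and $Q_0$ is \eqref{Q} evaluated
at $\eta=0$. At that point both $Z^{kl}$ and $Y^{kl}$ are multiples of $B^{kl}$. So $Q^{kl}_0$
is a linear combination of the products $B^{kk'}B^{k'l}$ through the other two stacks $k'$. By
(A) and (B), its entry $ij$ vanishes whenever $i$ and $j$ are aligned. We put
$\eta^{kl}_{ij}=0$ in that case, and otherwise
\begin{equation}
\eta^{kl}_{ij}=-\frac{(Q_0^{kl})_{ij}}{\omega_{kl}\big(x_m(i)-x_m(j)\big)} .
\end{equation}
Then $G^{kl}=O(1/L)$.

Next take branes $i,i'$ in stack $k$. Put $\Delta=x(i)-x(i')$, and regard the three entries
$(\delta^k_m)_{ii'}$ as a vector $\delta_{ii'}$. Substituting \eqref{ansatz} in \eqref{DFG}
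gives
\begin{equation}\label{FD}
\begin{aligned}
F^{kl}_{ii'}&=\sigma_{kl}\left(\Delta\times\delta_{ii'}-f\right)_{m(kl)}+O(1/L),
&\qquad f_{m(kl)}&=-\sigma_{kl}\,c_{kl}\,e^{kl}_{ii'},\\
D^k_{ii'}&=g+\Delta\cdot\left(\overline{\delta_{i'i}}-\delta_{ii'}\right)+O(1/L),
& g&=-\sum_{l\neq k}\xi_{kl}\,e^{kl}_{ii'} .
\end{aligned}
\end{equation}
If $i\neq i'$ and $e^{kl}_{ii'}\neq0$, both branes are aligned with a common brane of stack
$l$, so $\Delta_{m(kl)}=0$. Therefore $\Delta\cdot f=0$. For $\Delta\neq0$ we choose
\begin{equation}\label{delta}
\delta_{ii'}=\frac{f\times\Delta+\frac12\,g\,\Delta}{|\Delta|^2},
\end{equation}
and for $\Delta=0$ we put $\delta_{ii'}=0$. Matrices of the form \eqref{delta} are familiar
from the Calogero-Moser system \cite{Wilson}, which was applied to charges $(1,1,1,N)$ in
\cite{ST,C}.

For $\Delta\neq0$ we have $\Delta\times\delta_{ii'}=f$, $\Delta\cdot\delta_{ii'}=g/2$ and
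$\delta_{i'i}=-\delta_{ii'}$. As $g$ is real, both lines of \eqref{FD} are $O(1/L)$. The same
is true for $\Delta=0$ and $i\neq i'$, by (C). Only the diagonal entries survive, and
\begin{equation}
\lim_{L\to\infty}V=\sum_k\sum_{i=1}^{N_k}\bigg[\,2\sum_{l\neq k}|c_{kl}|^2
\left(e^{kl}_{ii}\right)^2+\frac12\Big(\sum_{l\neq k}\xi_{kl}\,e^{kl}_{ii}\Big)^2\bigg].
\end{equation}
The Cauchy-Schwarz inequality now gives \eqref{bound}.

If all $e^{kl}_{ii}$ vanish, we also obtain a rate. Since $z=O(\mu^{1/2})$ and
$\eta,\delta=O(\mu)$, every entry of $D,F,G$ is $O(\mu^{3/2}/L+\mu^2/L^2)$. Thus
\begin{equation}\label{rate}
V\leq C\,\frac{\mu^3}{L^2}\qquad\text{for }L^2\geq\mu,
\end{equation}
where $C$ depends only on the data $x$ and $B$.

\subsection{Charges with a common divisor}

We now prove statement 2. Put $h=\lfloor(d+2)/4\rfloor$, so that $d\geq4h-2$ and, by
\eqref{dcond}, $N_k/d\leq h^2$. Label the branes of stack $k$ by triples $(t,r_1,r_2)$. Here
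$t$ runs over $\mathbb Z_d$, and $(r_1,r_2)$ runs over any chosen set of $N_k/d$ points in
$\{0,\dots,h-1\}^2$. With $(\tau_1,\tau_2,\tau_3,\tau_4)=(0,1,0,1)$, take
\begin{equation}
x=\big(t+r_1,\;t+r_2,\;t+(2h-1)\tau_k\big),
\end{equation}
each coordinate being reduced modulo $d$ to $\{0,\dots,d-1\}$. Let $B^{kl}_{ij}=\sqrt d$ for
aligned branes, and zero otherwise.

Condition (A) is immediate. Condition (C) holds because $x$ determines the label within a
stack. To check (B), suppose that three branes are pairwise aligned. There is one alignment on
each torus, and the one on torus $3$ involves the pair $12$ or $34$. Adding the three
equalities around the triangle cancels the labels $t$ and leaves
\[
2h-1\equiv\pm(r_1-r_1')\pm(r_2-r_2')\pmod d .
\]
The left side minus the right side lies between $1$ and $4h-3<d$, a contradiction.

Finally, each value of each coordinate is taken by exactly $N_l/d$ branes of stack $l$. Hence
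$(B^{kl}B^{lk})_{ii}=N_l$, and \eqref{bound} gives $\E=0$.

For charges $(2,2,2,2)$ this is the cube of Section \ref{sgen}. All the $x^k_m$ equal
${\rm diag}(0,1)$, except that $x^2_3=x^4_3={\rm diag}(1,0)$, and
\[
B^{12}=B^{34}=\sqrt2\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
B^{13}=B^{14}=B^{23}=B^{24}=\sqrt2\begin{pmatrix}1&0\\0&1\end{pmatrix}.
\]

\subsection{Arbitrary large charges}

For statement 3 we divide each pair of stacks into $n$ groups, in which the two kinds of
branes occur in nearly the ratio $N_k:N_l$. For $k<l$, a \emph{cut} is a list of integers
$P_s,P'_s$, $0\leq s\leq n$, with $(P_0,P'_0)=(0,0)$, $(P_n,P'_n)=(N_k,N_l)$ and
\begin{equation}\label{cut}
\left|\frac{P_s}{N_k}-\frac sn\right|\leq\frac1{4n},\qquad
\left|\frac{P'_s}{N_l}-\frac sn\right|\leq\frac1{4n}.
\end{equation}
Its \emph{mismatch} is $K_{kl}=\max_s|P_sN_l-P'_sN_k|$. We first show that for any choice of
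six cuts
\begin{equation}\label{Kbound}
\E\leq\frac{28\,n^2\mu^2}{M}\sum_{k<l}K_{kl}^2 .
\end{equation}

\paragraph{Positions.} Put $H=3\kappa+1$, so that $n=10H+4$. Number the branes of stack $k$
by $\nu=0,\dots,N_k-1$, and call the residue $\rho\in\{0,\dots,H-1\}$ of $\nu$ modulo $H$ its
colour. To rotate a colour class by $t\in[0,\frac12]$ means to advance its members cyclically,
within the class, by the integer nearest to $tN_k/H$. The size of a class differs from $N_k/H$
by less than one. The rotation therefore changes $\nu$ by $tN_k$ modulo $N_k$, up to an error
of at most $3H/2$.

Define three permutations of the stack, all of which preserve colour. The permutation $\pi_1$
rotates class $\rho$ by $5\rho/n$, $\pi_2$ is the identity, and $\pi_3$ rotates every class by
$\tau_k/2$. Using the cut of the pair that contains $k$ and has torus $m$, set
\[
x_m(\nu)=s\quad\text{if}\quad P_{s-1}\leq\pi_m(\nu)<P_s ,
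\]
with $P'$ in place of $P$ if $k$ is the larger index of that pair. By \eqref{cut},
$x_m-\frac12$ differs from $n\pi_m(\nu)/N_k$ by at most $\frac34$. Also
$3Hn/2N_k\leq\frac14$, since $M\geq32n^2$. With $y=\frac12+n\nu/N_k$ we obtain
\begin{equation}\label{approx}
x_1\approx y+5\rho,\qquad x_2\approx y,\qquad x_3\approx y+\frac n2\,\tau_k\pmod n,
\end{equation}
each with an error of at most $1$.

Suppose that three branes are pairwise aligned. Adding the three equalities cancels the $y$'s
and shows that $n/2$ is congruent modulo $n$ to a number of modulus at most $5(H-1)+6=5H+1$.
But $n/2=5H+2$. This proves (B).

Moreover, by \eqref{approx} the integer $x_1-x_2$ is congruent to one of
$5\rho-2,\dots,5\rho+2$. Since $5H<n$, two branes of one stack with different colours have
different positions.

\paragraph{Strings.} Fix $k<l$ and $m=m(kl)$. There are $p_s=P_s-P_{s-1}$ branes of stack $k$
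and $p'_s=P'_s-P'_{s-1}$ branes of stack $l$ with $x_m=s$. By \eqref{cut}, $p_s/N_k$ and
$p'_s/N_l$ lie between $1/2n$ and $3/2n$. So $p_s/p'_s$ and its inverse are at most $3\kappa$.

Divide $[0,1]$ into $p_s$ equal intervals $I_i$, and assign them to the branes of stack $k$ in
the order given by $\pi_m$. Do the same for stack $l$, with $p'_s$ intervals $I'_j$. For these
branes set
\begin{equation}
B^{kl}_{ij}=\sqrt{p_sN_l\,|I_i\cap I'_j|}\,,
\end{equation}
and let $B^{kl}_{ij}=0$ for branes that are not aligned. Condition (A) holds by definition.

If two branes of one stack have a common neighbour, their intervals both overlap a single
interval of the other stack in a set of positive length. Their values of $\pi_m$ then differ
by less than $3\kappa+1=H$. They have different colours, hence different positions, and (C)
holds.

Summing the squares along rows and columns gives $e^{kl}_{ii}=0$ and
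$e^{lk}_{jj}=(p'_sN_k-p_sN_l)/p'_s$. Thus
\[
\sum_j\left(e^{lk}_{jj}\right)^2\leq\sum_{s=1}^n\frac{4K_{kl}^2}{p'_s}
\leq\frac{8n^2K_{kl}^2}{M},
\]
and \eqref{Kbound} follows from \eqref{bound}.

\paragraph{Choice of cuts.} The three parts of statement 3 come from three choices.
\begin{enumerate}
\item[(a)] Let $q=\gcd(N_k,N_l)\geq2n$. Take $(P_s,P'_s)=j_s(N_k,N_l)/q$, where $j_s$ is the
integer nearest to $sq/n$. This is a cut with $K_{kl}=0$.

\item[(b)] Take the integers nearest to $sN_k/n$ and $sN_l/n$. This is a cut with
$K_{kl}\leq(N_k+N_l)/2\leq\kappa M$. Hence $\E\leq168\,n^2\kappa^2\mu^2M$.

\item[(c)] Dirichlet's approximation theorem states that for real $\beta$ and a positive
integer $R$, there are coprime integers $P,P'$ with $1\leq P\leq R$ and
$|P\beta-P'|\leq1/(R+1)$. Apply it with $\beta=N_l/N_k$ and $R=\lfloor N_k/4n\rfloor$. Then
$J=PN_l-P'N_k$ satisfies $|J|<4n$. For $0<s<n$ take $(P_s,P'_s)=j_s(P,P')$, where $j_s$ is the
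integer nearest to $sN_k/nP$. We have $j_s\leq N_k/P$ and
\[
\left|\frac{P_s}{N_k}-\frac sn\right|\leq\frac{P}{2N_k}\leq\frac1{8n},\qquad
\left|\frac{P_s}{N_k}-\frac{P'_s}{N_l}\right|=\frac{j_s|J|}{N_kN_l}
\leq\frac{4n}{M}\leq\frac1{8n}.
\]
So this is a cut, with $K_{kl}\leq4n\kappa M/P$. In particular $K_{kl}\leq4n\kappa T$ unless
$P\leq M/T$.

It remains to count the pairs $(N_k,N_l)$ with $P\leq M/T$. For each $P$ there are at most
$2\kappa P$ values of $P'$, since $0\leq P'\leq\kappa P$, and fewer than $8n$ values of $J$.
Given these, $N_k$ is fixed modulo $P$, so it takes at most $\kappa M/P$ values, and it
determines $N_l$. This gives at most $16n\kappa^2M^2/T$ pairs, out of at least
$\kappa^2M^2/4$. Allowing for all six pairs of stacks, we exclude a fraction at most $384n/T$
of the charge vectors. For all the others \eqref{Kbound} gives
$\E\leq2688\,n^4\kappa^2T^2\mu^2/M$.
\end{enumerate}
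This proves statement 3. Part (a) includes primitive charge vectors, such as the four products
of three out of four large primes of comparable size. So the vanishing of $\E$ does not
require the charge to be a multiple of a smaller one.

\section{Discussion}\label{sdisc}

The positive energy found in \cite{KM} is a genuine property of the Abelian potential at
generic couplings, but the pattern of supersymmetry breaking does not by itself enforce it.
With two branes per stack it is already absent. Taking $T=M^{1/4}$ in statement 3(c) shows
that, at fixed $\mu$, it tends to zero for almost all large comparable charges. This is the
regime in which a smooth near horizon geometry is expected. A classical gap of this potential
therefore cannot serve as a general argument against the near horizon $AdS_2$.

The result also bears on the proposal of \cite{KM} to define the entropy by counting isolated
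minima. For the charges in statements 2 and 3(a), every isolated minimum of positive energy is
only metastable, since the configurations \eqref{ansatz} lie below it once $L$ is large.

We have taken the potential of \cite{Mondal,KM,C} as given. The construction of Section
\ref{ssep} is insensitive to its most delicate details. It does not use the coefficients in
\eqref{Q}, the placement of the conjugations there, the signs $\sigma_{kl}$, or the choice
between $\Phi$ and $-i\Phi^\dagger$ in the mass terms. The model treats the $\Phi$'s as
non-compact, whereas on the torus $L$ should stay small in string units. The parameters are
themselves small, however, so at fixed charges there is a range $C\mu\ll L^2\ll1$. In this
range \eqref{rate} gives $V\ll\mu^2$. Compactness therefore does not restore a gap of order
$\mu^2$.

Our upper bounds concern the infimum of the classical potential. We have not shown that it is
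attained at finite field values, and the counting of \cite{KM} suggests that generically it is
not. Nor have we determined $\E$ for charges $(1,1,1,N)$, where triangles cannot be avoided.
Where the gap closes, any energy above extremality must come from quantum effects, from the
finite size of the torus, or from terms beyond the quartic potential.

\end{document}
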